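\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\swapnumbers
\newtheoremstyle{para}{8pt}{8pt}{}{}{\bfseries}{}{.5em}{}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{para}
\newtheorem{pg}[thm]{\!\!}

\newcommand{\norm}[1]{\left|#1\right|}
\newcommand{\nm}{\lvert\,\cdot\,\rvert}
\newcommand{\tmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\def\blanc{\,\cdot\,}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\one{\mathbf{1}}
\def\tor{\mathrm{tor}}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
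\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[Toroidal automorphic forms via Poisson summation]{Toroidal automorphic forms for function fields via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An automorphic form on $\GL(2)$ is called toroidal if all its translates have period zero over every maximal torus. For function fields of odd characteristic, Lorscheid proved that the $(n-1)$-st derivatives of all Eisenstein series attached to a Hecke character $\chi$ are toroidal precisely when $L(\chi,s+1/2)$ has a zero of order at least $n$ at $s=0$. His proof rests on the theory of double Dirichlet series.

We replace this theory by one application of the Poisson summation formula for $2\times2$ matrices. The resulting proof is short and also works in characteristic $2$. As a consequence, the space of unramified toroidal derivatives of Eisenstein series has dimension $h(g_F-1)+1$ for every function field $F$ of genus $g_F$ and class number $h$.
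\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Zagier (\cite{Zagier}) proposed to study the zeros of the zeta function of a global field $F$ by means of the automorphic forms whose periods over tori vanish. The link is a formula of Hecke. If $T$ is a maximal torus of $\GL(2)$ with associated quadratic character $\chi_T$, then the period over $T$ of an Eisenstein series $E(g,\varphi,\chi,s)$ is an entire multiple of
$$ L(\chi,s+1/2)\,L(\chi\chi_T,s+1/2). $$
The first factor does not depend on $T$, so its zeros produce toroidal forms. The difficulty lies in the converse, for which one has to show that the second factors have no common zero.

Let $F$ be a global function field of any characteristic, with genus $g_F$ and class number $h$. We prove the following statements.
\begin{enumerate}
\item Let $\chi^2\neq\nm^{\pm1}$, so that the Eisenstein series have no pole at $s=0$. Then $E^{(n-1)}(\blanc,\varphi,\chi)$ is toroidal for every $\varphi$ if and only if $L(\chi,s+1/2)$ has a zero of order at least $n$ at $s=0$ (Theorem \ref{thm_main}).
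\item For every $\chi$ and $s$, infinitely many quadratic twists $L(\chi\chi_T,s)$ are non-zero (Theorem \ref{thm_nonvanishing}).
\item The space of unramified toroidal derivatives of Eisenstein series has dimension $h(g_F-1)+1$ (Theorem \ref{thm_dimension}).
\end{enumerate}
For odd characteristic, the first statement is the main theorem of Lorscheid's paper \cite[Thm.\ 8.2]{Lorscheid}, and the other two are proved there as well. For characteristic $2$, that paper gives the ``if''-part of the first statement and the lower bound in the third.

The proof in \cite{Lorscheid} assembles the twists into a weighted double Dirichlet series. It needs quadratic symbols on ray class groups, the meromorphic continuation in two variables from \cite{FF}, a residue computation modelled on \cite{FHL}, and a convexity bound. We use the identity
$$ \sum_{X\in\Mat_2(F)}\Phi(g^{-1}Xg)\ =\sum_{X\in\Mat_2(F)}\hat\Phi(g^{-1}Xg) $$
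instead. For an explicit $\Phi$, only nilpotent matrices occur on the left, and only matrices that generate separable quadratic fields occur on the right. The right hand side is then orthogonal to every toroidal form $f$. The pairing of $f$ with the left hand side unfolds to a Tate integral of the constant term of $f$, and this integral contains $L(\chi,s+1/2)$ without any twist. Both sides have compact support, so that neither truncation nor estimates are needed. The only other inputs for the first two statements are the textbook facts listed in Section \ref{section_background}.

We briefly review related work. The method of double Dirichlet series was applied to toroidal forms over number fields by Cornelissen and Lorscheid, who asked whether toroidal integrals can be averaged directly (\cite[Rem.\ 1.2]{CL}). Proposition \ref{prop_key} is such an average. Ulmer (\cite{Ulmer}) obtains non-vanishing twists after an extension of the constant field, and Bae and Jung (\cite{BJ}) compute mean values of quadratic $L$-series over rational function fields of characteristic $2$. Koymans, Pagano and Shusterman (\cite{KPS}) and Shen (\cite{Shen}) prove far deeper density-one theorems, for trivial $\chi$ at the central point in odd characteristic. Suzuki and Wakatsuki (\cite{SW}) find non-zero toric periods of cusp forms by means of prehomogeneous zeta functions.

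The ingredients of our argument are borrowed. The sum above is the kernel of the trace formula for Lie algebras, where an elliptic test function at one place is a standard device (\cite{Waldspurger}, \cite{Chaudouard}). It is also close to Shintani's theta kernel (\cite{Shintani}), and the argument is modelled on the principle that a form of half-integral weight cannot consist of its constant term alone. Jacquet and Zagier (\cite{JZ}) integrate the analogous kernel on the group against an Eisenstein series. The function $\theta$ of paragraph \ref{pg_theta} is of the kind used by Connes (\cite{Connes}), whose work Lachaud related to toroidal forms (\cite{Lachaud}). Lemma \ref{lemma_hecke}, the reduction of the first statement to the second, and the count of zeros in the third follow \cite{Zagier} and \cite{Lorscheid}. What appears to be new is Section \ref{section_constant} and its application to the twists.

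The paper has three parts. Part \ref{part_notation} fixes the notation. Part \ref{part_eisenstein} contains the proof of the main theorem. Part \ref{part_space} derives the dimension formula and recovers the admissibility of the space of toroidal forms and the absence of toroidal residues. It ends with an example which shows that the words ``for every $\varphi$'' are needed, and that the temperedness asserted in \cite[Thm.\ 10.1]{Lorscheid} fails for certain ramified forms.

\part{Notations and definitions}
\label{part_notation}

\noindent
This part recalls the objects under study and states the standard results that we quote.

\section{Automorphic forms, $L$-series and Eisenstein series}
\label{section_background}

\begin{pg}\label{pg_finite}
Let $\FF_q$ be the constant field of $F$. For a place $x$, we write $F_x$ for the completion, $\cO_x$ for its integers, $q_x$ for the order of the residue field, and $\pi_x$ for a uniformizer, which we also regard as an idele. Let $\AA$ be the adele ring, $\cO=\prod\cO_x$ and $C=\AA^\times/F^\times$. Haar measures are normalised by $\vol(\AA/F)=\vol(\cO^\times)=1$. We denote by $\cS(V)$ the space of locally constant functions on $V$ with compact support.

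Let $\Xi$ be the group of quasi-characters of $C$. For $\chi\in\Xi$, let $\chi_x$ be the restriction to $F_x^\times$, and define $\Re\chi$ by $\norm{\chi(t)}=\norm t^{\Re\chi}$. A \emph{finite function} on $C$ is a finite sum $\sum_\chi\chi(t)P_\chi(\log\norm t)$ with polynomials $P_\chi$. Since $C$ is the product of a compact group and $\ZZ$, the $P_\chi$ are determined by the values of the function on $\norm t\geq1$.
\end{pg}

\begin{pg}
Let $G=\GL(2)$, with centre $Z$, upper triangular subgroup $B$ and unipotent radical $N\subset B$. Put
$$ K=G(\cO),\qquad [G]=G_FZ_\AA\backslash G_\AA,\qquad n(y)=\tmat1y01,\qquad a(t)=\tmat t001. $$
A \emph{level} is an open ideal $\fd\neq\cO$ of $\cO$. Its \emph{support} is the finite non-empty set of places $x$ with $\fd_x\neq\cO_x$. Let $K(\fd)=\{k\in K\mid k\equiv1\bmod\fd\}$. An \emph{automorphic form of level $\fd$} is a function on $[G]/K(\fd)$ whose iterates under each Hecke operator span a finite-dimensional space. Its constant term is $f_N(g)=\int_{\AA/F}f(n(y)g)\,dy$. We use two facts from \cite[Ch.\ I]{MW}.
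\begin{enumerate}
\item[(A)] There is a $c>0$ such that every point of $[G]$ is represented by some $n(y)a(t)k$ with $k\in K$ and $\norm t\geq c$. For every $c'$, the representatives with $c\leq\norm t\leq c'$ have compact image in $[G]$.
\item[(B)] For an automorphic form $f$, the function $t\mapsto f_N(a(t)g)$ is finite. It equals $f(a(t)g)$ once $\norm t$ exceeds a bound that depends only on $g$ and on the level.
\end{enumerate}
In particular, we can define polynomials $P_{f,\chi}$ by
\begin{equation}\label{eq_P}
f_N(a(t))\ =\ \norm t^{1/2}\sum_{\chi\in\Xi}\chi(t)\,P_{f,\chi}(\log\norm t).
\end{equation}
The zero polynomial has degree $-\infty$.
\end{pg}

\begin{pg}
A maximal torus $T$ of $G$ is the unit group of a separable quadratic subalgebra $F_T\subset\Mat_2(F)$. Let $\chi_T$ be the quadratic character of $F_T/F$, which is trivial if $T$ splits. If $F_T$ is a field, then $T_FZ_\AA\backslash T_\AA$ is compact, and the \emph{toroidal integral} of $f$ is
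$$ f_T(g)\ =\int_{T_FZ_\AA\backslash T_\AA}f(tg)\,dt. $$

A split torus is conjugate to the diagonal one, which is the only split torus that we consider. For it, the integrand in \cite[2.2]{Lorscheid} is $f$ minus the mean of its constant terms along $N$ and along the opposite of $N$. This integral need not converge, and it is evaluated there by analytic continuation. We make the continuation explicit. By (B) and the identity
\begin{equation}\label{eq_flip}
f(a(t)g)\ =\ f\bigl(a(t^{-1})\tmat0110g\bigr),
\end{equation}
the function $H(t)=f(a(t)g)$ agrees with a finite function for large $\norm t$, and with another one for small $\norm t$. Thus each half of
$$ \cM(H,w)\ =\int_{\norm t\geq1}H(t)\norm t^w\,dt\ +\int_{\norm t<1}H(t)\norm t^w\,dt $$
converges in a half plane to a rational function of $q^w$. We let $f_T(g)$ be the constant Laurent coefficient of $\cM(H,w)$ at $w=0$. For a finite function the two halves cancel, by the geometric series and its derivatives. So the subtraction of constant terms has no effect, and $f_T(g)$ equals the integral of \cite{Lorscheid} whenever the latter converges absolutely.

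We say that $f$ is \emph{$T$-toroidal} if $f_T(g)=0$ for all $g\in G_\AA$, and \emph{toroidal} if this holds for every $T$. The space of toroidal forms is denoted by $\cA_\tor$. All results below remain true, with the same proofs, if the split torus is omitted from this definition.
\end{pg}

\begin{pg}\label{pg_tate}
The following facts can be found in \cite[Ch.\ VII and XIII]{Weil}. The series $L(\chi,s)$ is a rational function of $q^{-s}$. It has simple poles where $\chi\nm^s$ is $1$ or $\nm$, no other poles, and no zeros with $\Re\chi+\Re s\geq1$. For $\phi\in\cS(\AA)$, the Tate integral
$$ L(\phi,\chi,s)\ =\int_{\AA^\times}\phi(t)\chi(t)\norm t^s\,dt $$
converges for $\Re\chi+\Re s>1$. It continues to an entire multiple of $L(\chi,s)$, and it equals $L(\chi,s)$ for a suitable $\phi$. If $F_T$ is a field, the $L$-series over $F_T$ of the composite of $\chi$ with the norm is $L(\chi,s)L(\chi\chi_T,s)$. We put
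$$ m(\chi)\ =\ \ord_{s=0}L(\chi,s+1/2). $$
The functional equation gives $m(\chi^{-1})=m(\chi)$. If $\chi^2\neq\nm^{\pm1}$, then $m(\chi\chi_T)\geq0$ for all $T$.
\end{pg}

\begin{pg}
For $\varphi\in\cS(\AA^2)$, $\chi\in\Xi$ and large $\Re s$, the \emph{Eisenstein series} is
$$ E(g,\varphi,\chi,s)\ =\ \chi(\det g)\norm{\det g}^{s+1/2}\int_C\ \sum_{u\in F^2-\{0\}}\varphi(zug)\,\chi^2(z)\norm z^{2s+1}\,dz. $$
It continues to a rational function of $q^{-s}$, which is holomorphic unless $\chi^2\nm^{2s}=\nm^{\pm1}$ (\cite[\S19]{Jacquet}, \cite{Li}). If $\chi^2\neq\nm^{\pm1}$, its $i$-th derivative at $s=0$ is an automorphic form, denoted by $E^{(i)}(\blanc,\varphi,\chi)$. The level can be chosen independently of $s$ and $i$.

For $\varphi=\varphi_1\otimes\varphi_2$, the constant term is given by
\begin{multline}\label{eq_constant}
\norm t^{-1/2}E_N(a(t),\varphi,\chi,s)\ =\ \varphi_1(0)\,L(\varphi_2,\chi^2,2s+1)\,\chi(t)\norm t^s\\
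+\ \Bigl(\int_\AA\varphi_2\Bigr)L(\varphi_1,\chi^2,2s)\,\chi^{-1}(t)\norm t^{-s}.
\end{multline}
Indeed, $u\,n(y)a(t)=(u_1t,u_1y+u_2)$, and the terms with $u_1=0$ give the first summand. For $u_1\neq0$, summing $\varphi_2(z(u_1y+u_2))$ over $u_2\in F$ and integrating over $y\in\AA/F$ yields $\norm z^{-1}\int_\AA\varphi_2$. This gives the second summand.
\end{pg}

\part{Toroidal Eisenstein series}
\label{part_eisenstein}

\noindent
We first prove Hecke's formula, which concerns a single torus. We then show that the non-split tori together restrict the constant term of a toroidal form. The main theorem follows by comparing the two results.

\section{Hecke's formula}

\begin{lemma}\label{lemma_hecke}
Let $T$ be a maximal torus, $\chi^2\neq\nm^{\pm1}$ and $n\geq1$. Then $E^{(n-1)}(\blanc,\varphi,\chi)$ is $T$-toroidal for every $\varphi$ if and only if $m(\chi)+m(\chi\chi_T)\geq n$.
\end{lemma}

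\begin{proof}
We claim that $E^{(i)}_T(g,\varphi,\chi)$ is the $i$-th derivative at $s=0$ of
\begin{equation}\label{eq_hecke}
e(s)\,L(\chi,s+1/2)\,L(\chi\chi_T,s+1/2),
\end{equation}
where $e$ is an entire function depending on $g$ and $\varphi$, and $e=1$ for $g=1$ and a suitable $\varphi$. Right translation by $g$ replaces $\varphi$ by $\varphi(\blanc g)$ and multiplies the Eisenstein series by $\chi(\det g)\norm{\det g}^{s+1/2}$. So we may assume that $g=1$.

If $T$ is non-split, then $y\mapsto(0,1)y$ identifies $F_T$ with $F^2$, and the determinant is the norm of $F_T$. For large $\Re s$, the toroidal integral therefore unfolds to
$$ \int_{T_\AA}\varphi\bigl((0,1)y\bigr)\,\chi(\det y)\norm{\det y}^{s+1/2}\,dy, $$
which is a Tate integral for $F_T$. Since $T_FZ_\AA\backslash T_\AA$ is compact, the toroidal integral commutes with continuation and differentiation in $s$. The claim follows from paragraph \ref{pg_tate}.

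If $T$ is diagonal, we may assume that $\varphi=\varphi_1\otimes\varphi_2$. Put $H_s(t)=E(a(t),\varphi,\chi,s)$, and let $\Re s$ be large compared to $\norm{\Re w}$. The terms with $u_1u_2=0$ form a finite function of $t$, which $\cM$ annihilates. The other terms unfold and give
$$ \cM(H_s,w)\ =\ L(\varphi_1,\chi,s+1/2+w)\,L(\varphi_2,\chi,s+1/2-w). $$
By (B), \eqref{eq_flip} and \eqref{eq_constant}, each half of $\cM(H_s,w)$ is an integral over a compact set plus geometric series. It is thus rational in $q^s$ and $q^w$, and the identity holds for all $s$ and $w$. For $w$ in a suitable half plane, each half converges uniformly on a small circle around $s=0$, and hence on the enclosed disc. So $\cM$ commutes with derivatives at $s=0$, and putting $w=0$ proves the claim.

The ``if''-part is now clear. For the converse, fix an idele $z$ with $\norm z\neq1$. Replacing $\varphi$ by $\chi^2(z)\norm z\varphi(z\blanc)-\varphi$ multiplies the Eisenstein series by $\norm z^{-2s}-1$, which has a simple zero at $s=0$. So if $m(\chi)+m(\chi\chi_T)\leq n-1$, we can choose $\varphi$ such that \eqref{eq_hecke} has order exactly $n-1$.
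\end{proof}

\section{The constant term of a toroidal form}
\label{section_constant}

\begin{thm}\label{thm_constant}
Let $f$ be an automorphic form of level $\fd$, let $S$ be the support of $\fd$, and let $v\notin S$ be a place. Assume that $f$ is $T$-toroidal for every non-split $T$ such that $v$ is inert in $F_T$. If $\Re\chi\geq0$ and $\chi_x\neq\nm_x^{1/2}$ for all $x\in S$, then
$$ \deg P_{f,\chi}\ <\ m(\chi). $$
\end{thm}

\noindent
We keep $f$, $\fd$, $S$ and $v$ fixed for the rest of this section.

\begin{pg}
We begin with the test function. Let $\psi=\prod\psi_x$ be a non-trivial character of $\AA/F$. The Fourier transform on $\Mat_2(\AA)$ is $\hat\Phi(Y)=\int\Phi(X)\psi(\tr XY)\,dX$. Note that the trace pairing is non-degenerate in every characteristic.

Let $\Omega$ be the set of matrices in $\Mat_2(\cO_v)$ whose characteristic polynomial is irreducible modulo $\pi_v$. Choose $\delta\in F_v^\times$ such that $\psi_v(\delta\blanc)$ is trivial on $\pi_v\cO_v$, but not on $\cO_v$. Define $\Phi=\prod\Phi_x$ by
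\begin{align*}
\Phi_v(X)&=\vol(\Omega)^{-1}\int_\Omega\psi_v(-\delta\tr XY)\,dY,\\
\Phi_x&=\one_{\nu+\fd_x\Mat_2(\cO_x)}\quad\text{for }x\in S,\text{ where }\nu=\tmat0100,\\
\Phi_x&=\one_{\Mat_2(\cO_x)}\quad\text{for all other }x.
\end{align*}
The set $\Omega$ is stable under conjugation by $G(\cO_v)$ and under translation by $\pi_v\Mat_2(\cO_v)$. Therefore $\Phi$ is invariant under conjugation by $K(\fd)$, and it is supported on $\nu+\fd\Mat_2(\cO)$. By Fourier inversion, $\hat\Phi_v$ is supported on $\delta\Omega$.
\end{pg}

\begin{pg}\label{pg_theta}
For $y\in\AA$ and $t\in C$, put
$$ \xi(y)=\Phi(y\nu)\qquad\text{and}\qquad\theta(t)=\sum_{\alpha\in F^\times}\xi(\alpha t). $$
For $Y\in\Omega$, the lower left entry $\tr\nu Y$ is a unit, and $\Omega$ is stable under multiplication by $\cO_v^\times$. So $\xi_v(y)$ is the mean of $\psi_v(\delta yu)$ over $u\in\cO_v^\times$. Thus
$$ \xi_v=\frac{q_v\one_{\pi_v\cO_v}-\one_{\cO_v}}{q_v-1},\qquad\xi_x=\one_{1+\fd_x}\ \text{ for }x\in S,\qquad\xi_x=\one_{\cO_x}\ \text{ otherwise.} $$
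In particular, $\xi(0)=0$ and $\hat\xi(0)=\int_\AA\xi=0$. By the product formula, $\theta(t)$ vanishes for large $\norm t$. Poisson summation gives $\theta(t)=\norm t^{-1}\sum_{\alpha\in F^\times}\hat\xi(\alpha/t)$, which vanishes for small $\norm t$. Hence $\theta$ has compact support.
\end{pg}

\begin{prop}\label{prop_key}
For every idele $\lambda$ with $\norm\lambda\geq1$,
$$ \int_Cf_N\bigl(a(\lambda/t)\bigr)\,\theta(t)\norm t\,dt\ =\ 0. $$
\end{prop}

\begin{proof}
Conjugation preserves the trace pairing and the Haar measure. Poisson summation therefore gives two expressions for one function $\Theta$ on $[G]$:
$$ \Theta(g)\ =\sum_{X\in\Mat_2(F)}\Phi(\lambda g^{-1}Xg)\ =\ \norm\lambda^{-4}\sum_{X\in\Mat_2(F)}\hat\Phi(\lambda^{-1}g^{-1}Xg). $$
We compute $\int_{[G]}f\Theta$ from each of them.

\emph{The second sum.} If $X$ contributes, then it is conjugate over $F_v$ to a non-zero multiple of an element of $\Omega$. So $F[X]$ is a separable quadratic field $F_T$ in which $v$ is inert, and the centraliser of $X$ is $T$. In particular, the lower left entry $X_{21}$ is not zero. If $X$ contributes at $g=n(y)a(t)k$, then the lower left entry $tX_{21}$ of $kg^{-1}Xgk^{-1}$ lies in a fixed compact subset of $\AA$. This bounds $\norm t=\norm{tX_{21}}$. By (A), the locally finite sum of the absolute values of the terms has compact support in $[G]$. We may thus unfold each $G_F$-conjugacy class $\{X\}$ separately:
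$$ \int_{[G]}f\Theta\ =\ \norm\lambda^{-4}\sum_{\{X\}}\ \int_{T_\AA\backslash G_\AA}f_T(g)\,\hat\Phi(\lambda^{-1}g^{-1}Xg)\,dg\ =\ 0. $$

\emph{The first sum.} If $X$ contributes, then $X\neq0$, and both $\lambda\tr X$ and $\lambda^2\det X$ lie in $\fd$. An idele in $\fd$ has norm less than $1$, while $\norm\lambda\geq1$. So the product formula forces $\tr X=\det X=0$. The non-zero nilpotent matrices are the $\alpha\gamma^{-1}\nu\gamma$, where $\alpha\in F^\times$ and $\gamma$ runs through representatives of $B_F\backslash G_F$, and each occurs once. Hence
$$ \Theta(g)=\sum_{\gamma\in B_F\backslash G_F}W(\gamma g)\qquad\text{with}\qquad W(g)=\sum_{\alpha\in F^\times}\Phi(\alpha\lambda g^{-1}\nu g). $$
The function $W$ is left invariant under $B_FZ_\AA N_\AA$ and right invariant under $K(\fd)$, and $W(a(t))=\theta(\lambda/t)$.

Moreover, $W$ is supported on $B_\AA K(\fd)$. Indeed, if $W(bk)\neq0$ with $b\in B_\AA$ and $k\in K$, then $yk^{-1}\nu k\equiv\nu\bmod\fd$ for some idele $y$. The lower right entries of $y\nu k\equiv k\nu$ show that $k_{21}\in\fd$.

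It follows that $W$ has compact support modulo $B_FZ_\AA$, so we may unfold again. In the coordinates $n(y)a(t)k$, the Haar measure is $\norm t^{-1}dy\,dt\,dk$. We obtain
$$ \int_{[G]}f\Theta\ =\int_{B_FZ_\AA\backslash G_\AA}fW\ =\ c\int_Cf_N(a(t))\,\theta(\lambda/t)\norm t^{-1}\,dt $$
with a constant $c>0$. It remains to substitute $\lambda/t$ for $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_constant}]
For $\chi\in\Xi$, consider the entire function
$$ \Lambda_\chi(s)\ =\int_C\theta(t)\,\chi^{-1}(t)\norm t^{1/2-s}\,dt. $$
We insert \eqref{eq_P} into Proposition \ref{prop_key} and expand $P_{f,\chi}(\log\norm\lambda-\log\norm t)$ by Taylor's formula. This gives
$$ \sum_\chi\chi(\lambda)\sum_{j\geq0}\frac{\Lambda_\chi^{(j)}(0)}{j!}\,P^{(j)}_{f,\chi}(\log\norm\lambda)\ =\ 0\qquad\text{for }\norm\lambda\geq1. $$
By paragraph \ref{pg_finite}, each inner sum is the zero polynomial. The non-zero derivatives of a polynomial are linearly independent, so
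\begin{equation}\label{eq_degree}
\deg P_{f,\chi}\ <\ \ord_{s=0}\Lambda_\chi(s)\qquad\text{for all }\chi\in\Xi.
\end{equation}

We may assume that $P_{f,\chi}\neq0$. Then $\chi$ is trivial on $\cO^\times\cap(1+\fd)$, because $f$ has level $\fd$. Put $\mu=\chi^{-1}\nm^{1/2-s}$. For $\Re\mu>1$, we have $\Lambda_\chi(s)=\int_{\AA^\times}\xi\mu$, and the local factors of $\xi$ give
\begin{equation}\label{eq_Lambda}
\Lambda_\chi(s)\ =\ c\,\bigl(q_v\mu(\pi_v)-1\bigr)\prod_{\substack{x\in S\\ \chi_x\text{ unramified}}}\bigl(1-\mu(\pi_x)\bigr)\cdot L(\chi^{-1},1/2-s)
\end{equation}
with $c>0$. By continuation, this holds for all $s$. At $s=0$, we have $\norm{q_v\mu(\pi_v)}=q_v^{1/2+\Re\chi}>1$, and $\mu(\pi_x)\neq1$ since $\chi_x\neq\nm_x^{1/2}$. So the order of $\Lambda_\chi$ at $s=0$ is $m(\chi^{-1})=m(\chi)$.
\end{proof}

\section{Quadratic twists and the main theorem}

\begin{thm}\label{thm_nonvanishing}
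For every $\chi\in\Xi$ and $s_0\in\CC$, there are infinitely many separable quadratic field extensions $F_T/F$ such that $L(\chi\chi_T,s_0)\neq0$.
\end{thm}

\begin{proof}
After replacing $\chi$ by $\chi\nm^{s_0-1/2}$, we may assume that $s_0=1/2$. By the functional equation and the zero-free region in paragraph \ref{pg_tate}, we may assume that $0\leq\Re\chi<1/2$.

Choose $\phi\in\cS(\AA)$ with $L(\phi,\chi^2,s)=L(\chi^2,s)$. Choose an idele $b$ such that $\chi^2(b)\neq1$ if $\chi^2\neq1$, and such that $\norm b\neq1$ if $\chi^2=1$. Put $\varphi_2=\phi-\norm b\phi(b\blanc)$ and $\varphi=\one_\cO\otimes\varphi_2$. Since $\int_\AA\varphi_2=0$, formula \eqref{eq_constant} becomes
$$ E_N(a(t),\varphi,\chi,s)\ =\ A(s)\,\chi(t)\norm t^{s+1/2}, $$
where $A(s)=\bigl(1-\chi^{-2}(b)\norm b^{-2s}\bigr)L(\chi^2,2s+1)$. The value $A(0)$ is finite and non-zero. For $\chi^2\neq1$, this holds for each factor. For $\chi^2=1$, a simple zero cancels a simple pole.

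Let $m=m(\chi)$ and $f=E^{(m)}(\blanc,\varphi,\chi)$. Then $\deg P_{f,\chi}=m$. Let $v$ be any place outside the support of a fixed level of $f$. By Theorem \ref{thm_constant}, there is a non-split $T$ such that $v$ is inert in $F_T$ and $f$ is not $T$-toroidal. Lemma \ref{lemma_hecke} gives $m+m(\chi\chi_T)<m+1$, that is, $L(\chi\chi_T,1/2)\neq0$.

Infinitely many fields arise as $v$ varies, since infinitely many places split in all members of any finite set of separable quadratic extensions.
\end{proof}

\begin{thm}\label{thm_main}
Let $F$ be a global function field of any characteristic. Let $\chi\in\Xi$ with $\chi^2\neq\nm^{\pm1}$, and let $n\geq1$. Then $E^{(n-1)}(\blanc,\varphi,\chi)$ is toroidal for every $\varphi\in\cS(\AA^2)$ if and only if $L(\chi,s+1/2)$ has a zero of order at least $n$ at $s=0$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma_hecke}, the first condition means that $m(\chi)+m(\chi\chi_T)\geq n$ for all $T$. We have $m(\chi\chi_T)\geq0$ for all $T$, with equality for some non-split $T$ by Theorem \ref{thm_nonvanishing}.
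\end{proof}

\part{The space of toroidal automorphic forms}
\label{part_space}

\noindent
Theorem \ref{thm_constant} applies to arbitrary automorphic forms. We can therefore treat linear combinations of Eisenstein series without decomposing them under the Hecke algebra.

\section{The dimension formula}

\begin{pg}
For unramified $\chi$, put $E(g,\chi,s)=E(g,\one_{\cO^2},\chi,s)$. Let $\cE^K$ be the span of the derivatives $E^{(i)}(\blanc,\chi)$ for all $i\geq0$ and all unramified $\chi$ with $\chi^2\neq\nm^{\pm1}$. Let $\cE^K_\tor=\cE^K\cap\cA_\tor$.

We quote two more standard facts. The first is the functional equation
$$ E(g,\chi,s)\ =\ \chi^2(\fc)\norm\fc^{2s}E(g,\chi^{-1},-s), $$
where $\fc$ is a differental idele (\cite{Li}). For the second, note that the unramified quasi-characters fall into $h$ families $\omega\nm^s$. For the family of $\omega=1$, the numerator of $L(\omega,s)$ has degree $2g_F$ in $q^{-s}$. For the other families, $L(\omega,s)$ is a polynomial of degree $2g_F-2$ in $q^{-s}$ (\cite[Ch.\ VII]{Weil}).
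\end{pg}

\begin{thm}\label{thm_dimension}
In every characteristic, $\dim\cE^K_\tor=h(g_F-1)+1$.
\end{thm}

\begin{proof}
From each pair $\{\chi,\chi^{-1}\}$ of unramified quasi-characters with $\chi^2\neq\nm^{\pm1}$, choose one member with $\Re\chi\geq0$. Let $R$ be the set of these members. If $\chi^2=1$, the functional equation expresses each odd derivative through lower ones. So $\cE^K$ is spanned by the $E^{(i)}(\blanc,\chi)$ with $\chi\in R$, where $i$ is even if $\chi^2=1$.

Let $f$ be a linear combination of these generators. Fix a $\chi$ that occurs in it, and let $i$ be the highest derivative that occurs for $\chi$. By \eqref{eq_constant},
$$ \norm t^{-1/2}E_N(a(t),\chi,s)=L(\chi^2,2s+1)\chi(t)\norm t^s+\vol(\cO)L(\chi^2,2s)\chi^{-1}(t)\norm t^{-s}. $$
So the other members of $R$ do not contribute to $P_{f,\chi}$. If $\chi^2\neq1$, then $\deg P_{f,\chi}=i$, because $L(\chi^2,1)\neq0$. If $\chi^2=1$, then the two coefficients have simple poles at $s=0$, with opposite residues since the sum is holomorphic. As $i$ is even, this gives $\deg P_{f,\chi}=i+1$. In particular, the generators are linearly independent.

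Suppose that $f$ is toroidal. Since $\chi\neq\nm^{1/2}$, there is a place $x$ with $\chi_x\neq\nm_x^{1/2}$. Theorem \ref{thm_constant} for the level $\pi_x\cO$ shows that $i<m(\chi)$, and even $i+1<m(\chi)$ if $\chi^2=1$. Conversely, every generator with $i<m(\chi)$ is toroidal by Lemma \ref{lemma_hecke}. These generators therefore form a basis of $\cE^K_\tor$.

If $\chi^2=1$, then $m(\chi)$ is even, since otherwise the generator with $i=m(\chi)-1$ would violate the stronger inequality. So $\chi$ contributes $m(\chi)/2$ basis elements if $\chi^2=1$, and $m(\chi)=m(\chi^{-1})$ otherwise. The dimension is thus half the total number of zeros in the $h$ families, which is
$$ \tfrac12\bigl(2g_F+(h-1)(2g_F-2)\bigr)\ =\ h(g_F-1)+1. $$
\end{proof}

\section{Admissibility, residues and temperedness}

\begin{prop}
The representation $\cA_\tor$ is admissible, and it contains no non-zero linear combination of residues of Eisenstein series.
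\end{prop}

\begin{proof}
Fix a level $\fd$. The quasi-characters that are trivial on $\cO^\times\cap(1+\fd)$ fall into finitely many families $\omega\nm^s$. By \eqref{eq_Lambda}, each $\Lambda_\omega$ is a non-zero rational function of $q^s$. So \eqref{eq_degree} confines $f_N(a(\blanc))$ to one finite-dimensional space for all toroidal $f$ of level $\fd$. Applying this to the translates of $f$ by the finite group $K/K(\fd)$, we see that $f\mapsto f_N$ has finite rank on these forms. Its kernel consists of cusp forms of level $\fd$, and these form a finite-dimensional space (\cite{Harder}).

The residues of Eisenstein series are multiples of the functions $\omega\circ\det$ with $\omega^2=1$ (\cite[\S19]{Jacquet}). For $f=\sum c_\omega\,\omega\circ\det$ and non-split $T$, the integral $f_T(g)$ is a positive multiple of $c_1+c_{\chi_T}\chi_T(\det g)$. Every non-trivial $\omega$ is some $\chi_T$, so $f$ is toroidal only if $f=0$.
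\end{proof}

\begin{rem}
Only quasi-characters with $m(\chi)>0$ occur in $\cE^K_\tor$. They are unitary by the Riemann hypothesis for function fields, so the corresponding principal series are tempered. For ramified forms, the exceptional case of Theorem \ref{thm_constant} does occur, as we now show.

Let $x$ be a place of degree at least $3$, and put
$$ \chi=\nm^{1/2+2\pi\mathrm i/\log q_x},\qquad\varphi=\one_\cO\otimes\bigl(q_x\one_{\pi_x\cO}-\one_\cO\bigr),\qquad f=E(\blanc,\varphi,\chi,0). $$
Then $\chi^2\neq\nm^{\pm1}$, $m(\chi)=0$ and $\chi_x=\nm_x^{1/2}$. By \eqref{eq_constant}, we have $f_N(1)=(q_x^{-1}-1)L(\chi^2,1)\neq0$.

For every $T$, the proof of Lemma \ref{lemma_hecke} expresses $f_T(g)$ as the value at $s=0$ of a Tate integral for the algebra $F_T$. At $s=0$, the factor at $x$ is a multiple of $\int_{F_x^2}\varphi_x(ug_x)\,du=0$, and the product of the other factors is holomorphic. So $f$ is a non-zero toroidal Eisenstein series although $L(\chi,1/2)\neq0$. The words ``for every $\varphi$'' in Theorem \ref{thm_main} are therefore needed.

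At every place $y\neq x$, the form $f$ is a spherical Hecke eigenform with Satake parameters $\chi(\pi_y)^{\pm1}$, whose absolute values are $q_y^{\mp1/2}$. An irreducible quotient of the representation generated by $f$ is thus not tempered. So \cite[Thm.\ 10.1]{Lorscheid} requires a restriction on the ramification.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BJ}
Sunghan Bae and Hwanyup Jung.
\newblock Average values of $L$-functions in even characteristic.
\newblock \texttt{arXiv:1701.01493}, 2017.

\bibitem{Chaudouard}
Pierre-Henri Chaudouard.
\newblock La formule des traces pour les alg\`ebres de Lie.
\newblock {\em Math. Ann.}, 322:347--382, 2002.

\bibitem{Connes}
Alain Connes.
\newblock Trace formula in noncommutative geometry and the zeros of the Riemann zeta function.
\newblock {\em Selecta Math. (N.S.)}, 5:29--106, 1999.

\bibitem{CL}
Gunther Cornelissen and Oliver Lorscheid.
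\newblock Toroidal automorphic forms, Waldspurger periods and double Dirichlet series.
\newblock \texttt{arXiv:0906.5284}, 2009.

\bibitem{FF}
Benji Fisher and Solomon Friedberg.
\newblock Double Dirichlet series over function fields.
\newblock {\em Compos. Math.}, 140:613--630, 2004.

\bibitem{FHL}
Solomon Friedberg, Jeffrey Hoffstein, and Daniel Lieman.
\newblock Double Dirichlet series and the $n$-th order twists of Hecke $L$-series.
\newblock {\em Math. Ann.}, 327:315--338, 2003.

\bibitem{Harder}
G\"unter Harder.
\newblock Chevalley groups over function fields and automorphic forms.
\newblock {\em Ann. of Math. (2)}, 100:249--306, 1974.

\bibitem{Jacquet}
Herv\'e Jacquet.
\newblock {\em Automorphic forms on $\GL(2)$. Part II}.
\newblock Lecture Notes in Mathematics 278. Springer, 1972.

\bibitem{JZ}
Herv\'e Jacquet and Don Zagier.
\newblock Eisenstein series and the Selberg trace formula. II.
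\newblock {\em Trans. Amer. Math. Soc.}, 300:1--48, 1987.

\bibitem{KPS}
Peter Koymans, Carlo Pagano, and Mark Shusterman.
\newblock Chowla's non-vanishing conjecture over $\FF_q(T)$.
\newblock \texttt{arXiv:2609.11855}, 2026.

\bibitem{Lachaud}
Gilles Lachaud.
\newblock Z\'eros des fonctions $L$ et formes toriques.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 335:219--222, 2002.

\bibitem{Li}
Wen-Ch'ing Winnie Li.
\newblock Eisenstein series and decomposition theory over function fields.
\newblock {\em Math. Ann.}, 240:115--139, 1979.

\bibitem{Lorscheid}
Oliver Lorscheid.
\newblock Toroidal automorphic forms for function fields.
\newblock \texttt{arXiv:1012.3223}, 2010. All references are to the arXiv text.

\bibitem{MW}
Colette M{\oe}glin and Jean-Loup Waldspurger.
\newblock {\em Spectral decomposition and Eisenstein series}.
\newblock Cambridge Tracts in Mathematics 113. Cambridge University Press, 1995.

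\bibitem{Shen}
Jiahe Shen.
\newblock Chowla's nonvanishing conjecture over global function fields of odd characteristic.
\newblock \texttt{arXiv:2612.34089}, 2026.

\bibitem{Shintani}
Takuro Shintani.
\newblock On construction of holomorphic cusp forms of half integral weight.
\newblock {\em Nagoya Math. J.}, 58:83--126, 1975.

\bibitem{SW}
Miyu Suzuki and Satoshi Wakatsuki.
\newblock Zeta functions and nonvanishing theorems for toric periods on $\GL_2$.
\newblock \texttt{arXiv:2005.02017}, 2020.

\bibitem{Ulmer}
Douglas Ulmer.
\newblock Geometric non-vanishing.
\newblock {\em Invent. Math.}, 159:133--186, 2005.

\bibitem{Waldspurger}
Jean-Loup Waldspurger.
\newblock Le lemme fondamental implique le transfert.
\newblock {\em Compositio Math.}, 105:153--236, 1997.

\bibitem{Weil}
Andr\'e Weil.
\newblock {\em Basic number theory}.
\newblock Classics in Mathematics. Springer, 1995.

\bibitem{Zagier}
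Don Zagier.
\newblock Eisenstein series and the Riemann zeta function.
\newblock In {\em Automorphic forms, representation theory and arithmetic (Bombay, 1979)}, pages 275--301. Tata Inst. Fundamental Res., 1981.

\end{thebibliography}

\end{document}
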